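# Infinite-cutoff limit of effective field theory for any number of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the leading-order effective field theory of bosons with a large scattering length, regularized with local Gaussians as in existing cluster calculations. Convergence with the cutoff $\Lambda$ has so far been observed numerically, for up to 15 particles. We prove it for every particle number $N$ and every bound level, with an error per particle of order $\sqrt{\ln\Lambda/\Lambda}$ uniformly in $N$. No four- or higher-body force is needed for convergence, and the binding energy per particle saturates. The limit is not, however, a theory with a zero-range three-body force. The logarithm of the three-body coupling grows as $\Lambda^2$, and a hard core of finite size remains, with a shape set by the regulator. This shape is observable. At unitarity no number larger than 2, and in particular not the universal value 4.61, is the limiting tetramer-to-trimer energy ratio for all regulators of Gaussian type.

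## I. Introduction

Bosons whose scattering length $a_2$ far exceeds the range of their interaction form bound states that depend little on microscopic details [1,2]. Effective field theory (EFT) describes them with contact forces. At leading order (LO) a two-body force fixes $a_2$. A three-body force prevents the Thomas collapse [3] and fixes one trimer energy [4]. Both are regularized with a cutoff $\Lambda$, which must drop out of observables.

The evidence that these two forces suffice for larger systems is numerical. After the four-body calculation of Ref. [5], Bazak, Eliyahu, and van Kolck [6] found convergence for $N\le6$ with a local Gaussian regulator. They interpreted the limit as one of zero-range two- and three-body forces, and noted that the binding energies follow $B_N/B_3\approx(N-2)^2$. A four-body force was later found at next-to-leading order [7], and cutoff extrapolations have now reached $N=15$ [8]. Monte Carlo calculations at finite cutoff indicate saturation at unitarity, with $B_N/N\approx30B_3$ [9].

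Two questions remain.

1. *Does the limit $\Lambda\to\infty$ exist for all $N$?* For three bosons, zero-range Hamiltonians have been constructed with a three-body hard core [10], and with a modified boundary condition obtained as a limit of separable potentials [11]. The $N$-boson construction of Ref. [12] uses a four-body repulsion in addition to a three-body one. Stabilization by a three-body repulsion has been proved for potentials scaled with $N$ [13]. These results do not cover the removal of the cutoff from the LO Hamiltonian.

2. *What is the limit?* With separable regulators the three-body coupling follows a limit cycle [4,14]. With local ones it has several branches, and cluster calculations stay on one of them. For a singular two-body potential, Pavón Valderrama observed that the coupling of a Gaussian regulator can outpace its shrinking range, so that the limit depends on the branch [15]. Yan and Blume found numerically that cluster energies depend on the form of a three-body repulsion whose range is kept finite by construction [16].

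We answer both questions for the Hamiltonians of Refs. [6,8], on any fixed branch. All levels converge, uniformly in $N$, to those of bosons with zero-range pair forces and a three-body hard core. For the regulator of Ref. [8] this is the model simulated in Ref. [17]. Regulator dependence of the kind found in Ref. [16] therefore survives at infinite cutoff.

Section II defines the regularized and limiting theories, and Sec. III compares them. The results are in Sec. IV. Their scope is discussed in Sec. V.

## II. Theory

We set $\hbar=m=1$, fix a unit of length, and write
$$\epsilon=\sqrt{\ln\Lambda/\Lambda}.$$
The LO Hamiltonian is
$$H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij})+\sum_\tau W(\tau),\tag{1}$$
where $\tau$ runs over triples of particles. Wave functions are taken real.

Let $E_{N,k}$, $k=0,1,\ldots$, be the bosonic min-max levels in the center-of-mass frame, and let $B_N=-E_{N,0}$. These levels are the bound-state energies, followed by the continuum threshold if there are only finitely many bound states.

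Two facts hold for every model below. First, placing two clusters far apart, in slow relative motion, gives
$$E_{N,k}\le E_{n,0}+E_{N-n,0}\le E_{n,0}\le0,\qquad 1\le n<N,\tag{2}$$
with $E_{1,0}=0$. Second, $E_{N,0}$ is also a lower bound for unsymmetrized functions. Indeed, the root mean square of a function over all permutations is symmetric, has the same norm, and has no larger energy.

### A. Two-body sector

The pair potential is [6]
$$v(r)=-g\Lambda^2e^{-\Lambda^2r^2/4},\qquad g=-C^{(0)}(\Lambda)/(2\sqrt\pi).$$
In the variable $t=\Lambda r$, the zero-energy equation is $y''=-ge^{-t^2/4}y$, with $y(0)=0$ and $y'(0)=1$. Its solution approaches $A_0(g)-A_1(g)t$ with Gaussian speed.

At the first resonance, $g=g_\infty$, the solution is increasing, $A_1=0$, and $dA_1/dg=A_0^{-1}\int_0^\infty e^{-t^2/4}y^2dt>0$. Fixing either $a_2=1/\alpha$, or the dimer energy $B_2=\alpha^2$ with $\alpha>0$, thus gives
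$$g=g_\infty+O(1/\Lambda),\qquad \Lambda A_1/A_0=\alpha+O(1/\Lambda).$$
Unitarity is $\alpha=0$. For $\alpha\le0$ we set $B_2=0$.

Let $v_\epsilon$ be $v$ truncated at $r=\epsilon$. The truncation changes $A_0$ and $A_1$ by less than any power of $1/\Lambda$. Normalize the zero-energy radial solution for $v_\epsilon$ so that $u(r)=1-\alpha_\Lambda r$ for $r\ge\epsilon$. On $(0,\epsilon]$ it differs from the resonant solution by a relative amount $O(\epsilon)$, and so it is positive. Since $1-\alpha_\Lambda r-u(r)=\int_r^\epsilon(r'-r)|v|u\,dr'$ there, we have
$$\alpha_\Lambda=\alpha+O(1/\Lambda),\qquad 0\le1-\alpha_\Lambda r-u(r)\le Ce^{-\Lambda r}.\tag{3}$$

### B. Three-body sector

We write $W=\Lambda^2D^{(0)}(\Lambda)\,\xi_\Lambda/4\pi$, where the regulator $\xi_\Lambda$ is invariant under permutations, translations, and rotations. We call it *admissible* if, for some fixed $M$,
$$e^{-\Lambda^2d(\tau)^2/4}\le\xi_\Lambda(\tau)\le Me^{-\Lambda^2d(\tau)^2/4}.\tag{4}$$
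Here $d$ measures the size of a triangle. It has the same invariances, is Lipschitz and homogeneous of degree one, and vanishes only when all three particles coincide.

The hyperradius of a set of particles is defined by $\rho^2=\sum_i|\mathbf r_i-\mathbf r_{\rm cm}|^2$. The two standard regulators are admissible:

- The *cyclic* regulator [6] is $\xi_\Lambda=\sum_{\rm cyc}e^{-\Lambda^2(r_{ij}^2+r_{jk}^2)/4}$. It has $M=3$ and $d^2=\min_{\rm cyc}(r_{ij}^2+r_{jk}^2)$, which lies between $\rho^2$ and $2\rho^2$.
- The *hyperradial* regulator [8] has $M=1$ and $d^2=2\rho^2$.

We parametrize a large repulsive coupling by a length $R$,
$$D^{(0)}=4\pi e^{\Lambda^2R^2/4}.\tag{5}$$
Renormalization on branch $k_0$ is the condition
$$E_{3,k_0}(\Lambda)=-B,\qquad B>B_2.\tag{6}$$
Reference [8] uses $k_0=0$. The upper and lower branches of Ref. [6] are $k_0=1$ and $k_0=2$.

Unless stated otherwise, the positive constants $C$, $c$, and $\Lambda_0$ depend on the regulator and on compact ranges of $\alpha$ and $R>0$, but not on $N$, $k$, or $\Lambda$. We take $\Lambda\ge\Lambda_0$ throughout.

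### C. The limiting Hamiltonian

Let $\Omega_R$ be the set of configurations in which every triple has $d>R$. Choose $b$ so small that $(|\alpha|+1)b<1$ and that any triangle with two sides at most $2b$ has $d\le R/2$. In $\Omega_R$, each particle then has at most one other within distance $2b$. A cube of side $b$ holds at most two particles.

Let $f>0$ be smooth for $r>0$, with $f=1/r-\alpha$ for $r\le b/2$ and $f=1$ for $r\ge b$. Our trial functions are $\psi=F\phi$, where $F=\prod_{i<j}f(r_{ij})$ and $\phi$ is Lipschitz with compact support in $\Omega_R$. This space does not depend on $\alpha$ or $f$. The zero-range energy is
$$\mathcal Q_\alpha[\psi]=\lim_{\delta\to0}\left[\frac12\int_{{\rm all}\ r_{ij}>\delta}|\nabla\psi|^2-\Big(\frac1\delta+\alpha\Big)\sum_{i<j}\int_{r_{ij}=\delta}\psi^2\right].\tag{7}$$
The last integrals run over a sphere in $\mathbf r_{ij}$ and over the remaining coordinates. They impose the boundary condition $\psi\propto1/r_{ij}-\alpha$.

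For a pair weight $w(r)$, define
$$\mathcal E_w[\phi]=\int\prod_{i<j}w(r_{ij})\Big[\frac12|\nabla\phi|^2+\sum_{i<j}U(r_{ij})\phi^2\Big],\qquad\|\phi\|_w^2=\int\prod_{i<j}w(r_{ij})\,\phi^2.$$
Here $U=-\nabla^2f/f$ for $r>0$; it is bounded and supported in $[b/2,b]$.

No particle appears in two nontrivial factors of $F$. Integration by parts in Eq. (7) therefore produces no cross terms, and the surface terms cancel as $\delta\to0$. We obtain
$$\mathcal Q_\alpha[F\phi]=\mathcal E_{f^2}[\phi]\ge-\frac N2\max|U|\,\|\phi\|_{f^2}^2.\tag{8}$$
This is a weighted Dirichlet form, of the kind used for contact forces in Ref. [18], plus a bounded potential. It is closable because $F^2$ is locally integrable and bounded away from zero. Its closure defines the limiting Hamiltonian, whose levels we call $E^\infty_{N,k}(\alpha,R)$. We need two of its properties.

**Dependence on the parameters.** The form $\mathcal Q_\alpha$ is affine in $\alpha$. Applying Eq. (8) at $\alpha\pm1$ gives $\pm\partial_\alpha\mathcal Q_\alpha\le\mathcal Q_\alpha+CN$. Moreover, $E^\infty(\alpha,\ell R)=\ell^{-2}E^\infty(\ell\alpha,R)$ by scaling. Since all levels lie in $[-CN,0]$,
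$$|E^\infty_{N,k}(\alpha',R')-E^\infty_{N,k}(\alpha,R)|\le CN\big(|\alpha'-\alpha|+|R'-R|\big).\tag{9}$$

**Breakup.** Let $\Sigma_N=\min_{0<n<N}(E^\infty_{n,0}+E^\infty_{N-n,0})$. We use the localization formula [19]: if $\sum_a\chi_a^2=1$, the energy of $\psi$ is the sum of the energies of the $\chi_a\psi$ minus $\frac12\int\sum_a|\nabla\chi_a|^2\psi^2$.

Choose the $\chi_a$ scale invariant, each supported where two complementary clusters are separated by a fixed fraction of $\rho$. There is no pair force between the clusters, and dropping the core constraints between them lowers the energy. Hence
$$\mathcal Q_\alpha[\psi]\ge\int\big(\Sigma_N-C_N/\rho^2\big)\psi^2,\tag{10}$$
where $C_N$ depends only on $N$.

Near a pair coincidence, $f^2d^3r$ is comparable to $dr\,d\omega$, where $\omega$ denotes the angles. The inequality $\sup_r\phi^2\le C\int_0^{b/2}(\phi^2+|\partial_r\phi|^2)dr$ then shows that, at fixed $N$, states of bounded energy have probability $O(\delta)$ in $r_{ij}<\delta$. Together with Rellich's theorem, this gives compactness on bounded regions. By Eq. (10), the spectrum below $\Sigma_N$ is discrete.

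## III. Method

Our results rest on one estimate.

**Proposition.** *With the coupling (5), for all $N\ge2$ and $k\ge0$,*
$$|E_{N,k}(\Lambda)-E^\infty_{N,k}(\alpha,R)|\le CN\epsilon.\tag{11}$$

We pass through an intermediate model with pair potential $v_\epsilon$ and wave functions confined to $\Omega_R$. Call its levels $E^h_{N,k}(R)$. The proposition follows from Eq. (9) and Lemmas 1 and 3 below.

### A. From a Gaussian to a hard core

**Lemma 1.** $E^h_{N,k}(R-3\epsilon)-CN\epsilon\le E_{N,k}(\Lambda)\le E^h_{N,k}(R+\epsilon)+CN\epsilon$.

*Proof.* For large $\Lambda$ we have $|v-v_\epsilon|\le C\Lambda^2e^{-\Lambda^2\epsilon^2/8}e^{-r^2}$. For $d>R+\epsilon$ we also have $W\le C\Lambda^2e^{-\Lambda^2R\epsilon/4}e^{-d^2}$. When each cube holds at most two particles, the sums of $e^{-r^2}$ over pairs and of $e^{-d^2}$ over triples are at most $CN$. This proves the upper bound.

For the lower bound, let $\theta_\tau$ equal $0$ for $d(\tau)\ge R-\epsilon$ and $\pi/2$ for $d(\tau)\le R-2\epsilon$, and let it be linear in $d$ in between. For each set $S$ of triples, put
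$$\chi_S=\prod_{\tau\in S}\sin\theta_\tau\prod_{\tau\notin S}\cos\theta_\tau.$$
Then $\sum_S\chi_S^2=1$ and $\sum_S|\nabla\chi_S|^2=\sum_\tau|\nabla\theta_\tau|^2$. Wherever $\theta_\tau\ne0$,
$$W(\tau)\ge W_0\equiv\Lambda^2e^{\Lambda^2R\epsilon/4},$$
which grows faster than any power of $\Lambda$. Since $|\nabla\theta_\tau|\le C/\epsilon$, half of the three-body potential exceeds the whole localization error.

On the support of $\chi_S$, call a particle *marked* if it belongs to a triple in $S$. We bound the attraction involving marked particles by cell counting, as in classical stability arguments (see, e.g., Ref. [13]).

Tile space with cubes of side $b$, and let cube $a$ hold $m_a$ marked particles. Any triple inside one cube belongs to $S$, so the cube holds at most $m_a+2$ particles in all. Also $\sum_am_a\le3|S|$ and $\sum_a\binom{m_a}3\le|S|$. From $m^2\le2m+3\binom m3$ we get $\sum_am_a^2\le9|S|$.

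Let $G_{a-a'}$ be the maximum of $e^{-r^2}$ between two cubes. It is summable. The pair energy involving marked particles is therefore at least
$$-C\Lambda^2\sum_{a,a'}G_{a-a'}\,m_a(m_{a'}+2)\ge-C\Lambda^2|S|.$$
The other half of the three-body potential is at least $W_0|S|/2$, which compensates for it.

The $n$ unmarked particles lie in $\Omega_{R-3\epsilon}$. Among them, replacing $v$ by $v_\epsilon$ costs at most $CN\epsilon$. Put $E=E^h_{N,k}(R-3\epsilon)$. If $S\neq\emptyset$, then $n<N$. We drop the kinetic energy of the marked particles, and by Eq. (2) the remaining energy is at least $E$. Summing over $S$,
$$\langle\psi|H-E+CN\epsilon|\psi\rangle\ge\langle\chi_\emptyset\psi|H^h-E|\chi_\emptyset\psi\rangle,$$
where $H^h$ is the intermediate Hamiltonian. The right side cannot be negative definite on a space of dimension $k+1$. The min-max principle gives the lower bound. ∎

### B. From finite to zero range

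Changing all pair factors at once can change the norm exponentially in $N$. We avoid this by changing them one at a time, through an inequality that has no error term.

First we make the core insensitive to the relative vector of a very close pair. Let $\widehat\Omega_R$ consist of the configurations obtained from points of $\Omega_R$ by replacing relative vectors shorter than $2\epsilon$ with arbitrary vectors shorter than $2\epsilon$, at fixed pair centers. The pairs involved are disjoint. This set is open, and
$$\Omega_R\subset\widehat\Omega_R\subset\Omega_{R-C\epsilon}.\tag{12}$$
Its part with $r_{ij}\le\epsilon$ is the product of a ball in $\mathbf r_{ij}$ with a set in the other coordinates. Deleting that pair leaves a configuration in $\widehat\Omega_R$ for $N-2$ particles.

Write $E_{N,k}(w,\Omega)$ for the levels of $\mathcal E_w$, with norm $\|\cdot\|_w$, on a domain $\Omega$.

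**Lemma 2.** *Let the weights $w$ and $w'$ equal $f^2$ for $r>\epsilon$. Let $T$ be a linear map of functions on the ball $r\le\epsilon$, bounded in the uniform and Lipschitz norms, which preserves boundary values and commutes with $\mathbf r\to-\mathbf r$. Suppose that on this ball*
$$\int w'(T\phi)^2\le\int w\,\phi^2,\qquad\int w'|\nabla T\phi|^2\le\int w\,|\nabla\phi|^2.\tag{13}$$
*Then $E_{N,k}(w',\widehat\Omega_R)\le E_{N,k}(w,\widehat\Omega_R)$ for all $N$ and $k$.*

*Proof.* Put $E=E_{N,k}(w',\widehat\Omega_R)$. Consider $n\le N$ particles, allow each pair to carry either weight, and let $q_n=\mathcal E-E\|\cdot\|^2$.

If a pair $p$ carries $w$, the region $r_p\le\epsilon$ contributes
$$\int_{r\le\epsilon}d^3r\,w(r)\Big\{\|\nabla_{\mathbf r}\phi(\mathbf r,\cdot)\|^2+\mathcal A[\phi(\mathbf r,\cdot)]\Big\}\tag{14}$$
to $q_n$. Here $\mathcal A$ is the form $q_{n-2}$ of the other particles plus the kinetic energy of the pair's center. It does not depend on $\mathbf r$, because $U(r)=0$ and no other particle is within $b$ of either member of the pair.

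Let $T_p$ apply $T$ in this region and do nothing elsewhere. Suppose $q_{n-2}\ge0$. Then both terms in braces are squared Hilbert-space seminorms. The inequalities (13) extend, component by component, to functions with values in a Hilbert space. Thus replacing $w$ by $w'$ on the pair $p$, and $\phi$ by $T_p\phi$, does not increase $q_n$.

We now show that $q_n\ge0$ for all $n<N$ and all assignments of weights. For $n=0,1$ this holds because $E\le0$. Given the claim for $n-2$, we convert the pairs to $w'$ one at a time without increasing $q_n$. The final form is non-negative by Eq. (2) and the remark on unsymmetrized functions. This completes the induction.

The same conversion for $n=N$ gives
$$\mathcal E_w[\phi]-E\|\phi\|_w^2\ge\mathcal E_{w'}[\mathsf T\phi]-E\|\mathsf T\phi\|_{w'}^2,\qquad\mathsf T=\prod_pT_p.$$
The $T_p$ commute: disjoint pairs involve different variables, and overlapping pairs involve disjoint regions. Hence $\mathsf T$ preserves bosonic symmetry, and the min-max principle applies as in Lemma 1. ∎

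**Lemma 3.** $|E^h_{N,k}(R)-E^\infty_{N,k}(\alpha,R)|\le CN\epsilon$.

*Proof.* By Eqs. (3) and (9) we may replace $\alpha$ by $\alpha_\Lambda$. Let $f_\Lambda=u/r$ for $r\le\epsilon$ and $f_\Lambda=f$ otherwise. Then $(-\nabla^2+v_\epsilon)f_\Lambda=Uf_\Lambda$. As in Eq. (8), it follows that $E^h_{N,k}(R)=E_{N,k}(f_\Lambda^2,\Omega_R)$.

*Upper bound.* Since $f_\Lambda\le f$, Lemma 2 applies with $w=f^2$, $w'=f_\Lambda^2$, and $T=1$. With Eq. (12) this gives $E^h_{N,k}(R)\le E^\infty_{N,k}(\alpha_\Lambda,R+C\epsilon)$. Equation (9) then gives the upper bound.

*Lower bound, first step.* Split $\phi=\bar\phi(r)+\phi_\perp$, where $\bar\phi$ is the angular average. Define
$$T\phi=\bar\phi\big(\epsilon^2+(1-\epsilon)r\big)+\frac{h(r)}{1-\epsilon}\,\phi_\perp,\qquad h=\max\Big(0,\,1-\frac{\epsilon^2}r\Big).$$
This map preserves the values at $r=\epsilon$ and uses $\phi$ only on the shell $\epsilon^2\le r\le\epsilon$. On the shell $h'=(1-h)/r$, so convexity gives
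$$|\partial_r(h\phi_\perp)|^2\le h|\partial_r\phi_\perp|^2+(1-h)\phi_\perp^2/r^2.$$
Since $\int\phi_\perp^2d\omega\le\frac12\int|\nabla_\omega\phi_\perp|^2d\omega$, we obtain $\int|\nabla(h\phi_\perp)|^2d\omega\le\int|\nabla\phi_\perp|^2d\omega$.

The two parts of $T\phi$ are orthogonal, and so are their gradients. In the measure $dr\,d\omega$, the integrals of $(T\phi)^2$ and $|\nabla T\phi|^2$ over the ball are therefore at most $(1-\epsilon)^{-2}$ times those of $\phi^2$ and $|\nabla\phi|^2$ over the shell.

Now $r^2f^2\le1+C\epsilon$ on the ball. By Eq. (3) and $\Lambda\epsilon^2=\ln\Lambda$, we also have $r^2f_\Lambda^2\ge1-C\epsilon$ on the shell. So Eq. (13) holds for $w=f_\Lambda^2$ and $w'=w_-$, where $w_-=(1-C\epsilon)f^2$ on the ball and $w_-=f^2$ outside. Lemma 2 and Eq. (12) yield
$$E^h_{N,k}(R)\ge E_{N,k}(w_-,\Omega_{R-C\epsilon}).\tag{15}$$

*Lower bound, second step.* We remove the factor $1-C\epsilon$ by a change of coordinates. Let $\tilde f^2=(1-t\beta)f^2$, where $\beta\ge0$ is a fixed smooth bump in $(b/2,b)$. Choose $t=O(\epsilon^2)$ so that $\tilde f^2$ and $w_-$ have equal integrals over the ball $r<b$. Equation (8) holds equally for $\tilde f$, with $\tilde U=-\nabla^2\tilde f/\tilde f$. Define $\sigma(r)$ by
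$$\int_0^{\sigma(r)}\tilde f(x)^2x^2dx=\int_0^rw_-(x)\,x^2dx.$$
Then $\sigma(r)=r$ for $r\ge b$. Both $\sigma'$ and $\sigma/r$ equal $1+O(\epsilon)$, and $\tilde U(\sigma(r))-U(r)=O(\epsilon)$.

Change each pair distance $r<b$ to $\sigma(r)$, keeping the pair's center and direction. These pairs are disjoint and remain the only pairs closer than $b$, so the map is one-to-one. It moves each particle by $O(\epsilon)$.

Transporting $\phi$ by this map preserves its norm exactly. It multiplies the kinetic term by at most $1+C\epsilon$ and changes the potential by at most $CN\epsilon$. For a normalized function the kinetic term is at most $\mathcal E_{w_-}[\phi]+CN$, and all levels are non-positive. Hence, for $R'$ near $R$,
$$E^\infty_{N,k}(\alpha_\Lambda,R'-C\epsilon)\le E_{N,k}(w_-,\Omega_{R'})+CN\epsilon.$$
Combining this with Eqs. (15) and (9) completes the proof. ∎

## IV. Results

### A. Three bosons

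So far $R$ has been a free parameter. We now impose Eq. (6), and constants may depend on $B$ and $k_0$.

**Theorem 1.** *For any admissible regulator, real $\alpha$, branch $k_0$, and $B>B_2$, there is a unique $R_*>0$ with $E^\infty_{3,k_0}(\alpha,R_*)=-B$. For large $\Lambda$, Eq. (6) has a solution. Every solution has the form (5) with $|R-R_*|\le C\epsilon$, so that*
$$\ln D^{(0)}(\Lambda)=\tfrac14R_*^2\Lambda^2\,[1+O(\epsilon)].\tag{16}$$

We first recall Efimov's solution at unitarity [1,2]. Write the six relative coordinates as $\rho\omega$ with $\omega\in S^5$, and set $r_{ij}=\sqrt2\rho\sin\vartheta_{ij}$. Let
$$\Phi(\omega)\propto\sum_{i<j}\frac{\sinh[s_0(\pi/2-\vartheta_{ij})]}{\sin2\vartheta_{ij}},\qquad s_0\simeq1.00624.$$
We normalize it so that $\langle\,\cdot\,\rangle=\int d\omega\,\Phi^2(\,\cdot\,)$ is an average.

The positive function $\Phi/\rho^2$ satisfies the unitary boundary condition, and its Laplacian is $s_0^2\Phi/\rho^4$. Integrating by parts in Eq. (7) gives
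$$\mathcal Q_0[\Phi\chi/\rho^2]=\frac12\int\rho\,d\rho\,\Big\langle|\partial_\rho\chi|^2+\frac{|\nabla_\omega\chi|^2-s_0^2\chi^2}{\rho^2}\Big\rangle.\tag{17}$$

Now take $0\le\lambda<s_0^2$ and $s^2=s_0^2-\lambda$. Let $K(\rho)=K_{is}(\kappa\rho)$, where $\kappa\rho_0$ is the largest zero of the Bessel function $K_{is}$. For $\psi=\Phi KZ/\rho^2$ supported in $\rho\ge\rho_0$, one more integration by parts gives
$$\mathcal Q_0[\psi]+\frac{\kappa^2}2\|\psi\|^2=\frac12\int_{\rho_0}^\infty\rho K^2d\rho\,\Big\langle|\partial_\rho Z|^2+\frac{|\nabla_\omega Z|^2-\lambda Z^2}{\rho^2}\Big\rangle.\tag{18}$$
Setting $\lambda=0$ recovers the known result for the core $\rho\le\rho_0$, namely $B_3=z_0^2/2\rho_0^2$. Here $z_0\simeq0.0654$ is the largest zero of $K_{is_0}$.

*Proof of Theorem 1.* Write $E(R)=E^\infty_{3,k_0}(\alpha,R)$. It is continuous and non-decreasing.

By Eq. (17), any bounded core supports infinitely many trimers at $\alpha=0$. Scaling and Eq. (9) then give $E(R)\to-\infty$ as $R\to0$. Since $\rho\ge cR$ outside the core, Eq. (10) gives $E(R)\to-B_2$ as $R\to\infty$. Thus some $R_*$ exists.

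We next show that, for $R$ near $R_*$ and small $\delta>0$,
$$E(R-\delta)\le E(R)-c\,\delta.\tag{19}$$

Let $V$ be the finite-dimensional span of the eigenfunctions at $R_*$ with energy at most $-B$, extended by zero into the core. Let $\Pi$ project onto $V$. Let $\mathcal U$ be the connected open set of configurations without pair coincidences, including those inside the core.

A nonzero $\psi\in V$ cannot solve $(-\frac12\nabla^2+B)\psi=0$ throughout $\mathcal U$, since it would then be analytic and vanish on an open set. By duality, there is a linear map $J$ from $V$ to symmetric smooth functions of compact support in $\mathcal U$ such that
$$\int\psi\,\big(-\tfrac12\nabla^2+B\big)J\psi=-\|\psi\|^2.$$

Let $V_R$ be the span of the lowest $k_0+1$ eigenfunctions at $R$. A dilation turns a change of $R$ into a change of $\alpha$, which is a form-bounded perturbation. Unit vectors in $V_R$ therefore approach $V$ uniformly as $R\to R_*$ [20]. For $R$ near $R_*$ and $\psi\in V_R$, it follows that
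$$\int\psi\,\big(-\tfrac12\nabla^2-E(R)\big)J\Pi\psi\le-\tfrac12\|\psi\|^2.$$

Let $h$ rise linearly from $0$ at $d=R-2\delta/3$ to $1$ at $d=R-\delta/3$, and be constant elsewhere. The function $hJ\Pi\psi$ is allowed for the core $R-\delta$, and its energy is at most $C\|\psi\|^2/\delta$. Since $h=1$ on the support of $\psi$,
$$\big(\mathcal Q_\alpha-E(R)\big)[\psi+thJ\Pi\psi]\le(-t+Ct^2/\delta)\|\psi\|^2.$$
Taking $t=\delta/2C$ proves Eq. (19) by the min-max principle. In particular, $R_*$ is unique.

Finally, by Eqs. (11) and (19), $E_{3,k_0}(\Lambda)+B$ has opposite signs at $R=R_*\pm C'\epsilon$ when $C'$ is large enough. It is continuous and non-decreasing in $D^{(0)}$. Hence it has zeros, and all of them lie between these two couplings. ∎

The three-body force thus keeps a finite range. At unitarity, with $Q_3^2=2B_3/3$, the hyperradial regulator has $R_*^2=z_0^2/B_3$, and
$$\ln D^{(0)}\sim\frac{z_0^2}6\Big(\frac\Lambda{Q_3}\Big)^2\simeq7.1\times10^{-4}\Big(\frac\Lambda{Q_3}\Big)^2.$$
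For the cyclic regulator the coefficient lies between $z_0^2/12$ and $z_0^2/6$. The leading term reaches unity only for $\Lambda/Q_3$ of roughly 40 to 50, so this behavior is easy to miss at moderate cutoffs.

### B. Any number of bosons

**Theorem 2.** *Fix the couplings as in Theorem 1. There are constants $C$ and $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$, $N\ge2$, and $k\ge0$,*
$$\big|E_{N,k}(\Lambda)-E^\infty_{N,k}(\alpha,R_*)\big|\le CN\sqrt{\frac{\ln\Lambda}\Lambda}.\tag{20}$$
*The ratio $B_N(\Lambda)/N$ has a finite positive limit as $N\to\infty$, and this limit commutes with $\Lambda\to\infty$. At unitarity, for both the cyclic and the hyperradial regulator,*
$$B_N(\infty)\le2\Big(\frac{x_0}{z_0}\Big)^2NB_3(\infty)<680\,NB_3(\infty),\tag{21}$$
*where $x_0\simeq1.1997$ solves $x\tanh x=1$.*

*Proof.* Equation (20) follows from the proposition, Theorem 1, and Eq. (9). Together with Eq. (8), it gives $B_N(\Lambda)\le CN$.

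By Eq. (2), $B_N$ is superadditive. Hence $B_N/N$ converges to its supremum, which is at least $B_3/3$. The two limits commute because Eq. (20) is uniform in $N$.

For Eq. (21), set $\rho_0=R_*$ for the cyclic regulator and $\rho_0=R_*/\sqrt2$ for the hyperradial one. In both cases the core lies inside $\rho\le\rho_0$, so $B_3(\infty)\ge z_0^2/2\rho_0^2$.

In both cases the core also contains every triangle with two sides at most $b_0=\rho_0/\sqrt2$. We use the two-body Neumann solution in a ball, familiar from constrained variational calculations [21]: $f\propto\cosh(x_0r/b_0)/r$ for $r\le b_0$, and $f$ constant beyond. It is continuously differentiable at $b_0$, and $f'/f=-1/r+O(r)$ at the origin. So Eq. (8) holds with $U=-x_0^2/b_0^2$ for $r<b_0$. This gives $B_N(\infty)\le Nx_0^2/\rho_0^2$. ∎

Theorem 2 includes the $^4$He calibrations of Refs. [6,8]. For a given regulator, branch, and $a_2$, one trimer energy determines $R_*$ and hence every limiting level. The correlations between $B_N$ and the trimer energy, the generalized Tjon lines of Ref. [6], therefore exist for all $N$.

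The constant in Eq. (21) is about twenty times the finite-cutoff Monte Carlo value [9]. The bound nevertheless shows that the rule $B_N/B_3\approx(N-2)^2$ cannot persist at large $N$.

### C. Regulator dependence

At unitarity the limiting energy ratios depend only on the shape of the core. One consequence is immediate. For the hyperradial regulator, the ratio of the first two trimer binding momenta tends to the hard-core value 22.7064 [16], and not to Efimov's $e^{\pi/s_0}\simeq22.6944$. We now show that the limit differs even among admissible regulators.

**Theorem 3.** *Let $\alpha=0$ and $N\ge4$.*

*(a) Suppose that, for the hyperradial regulator, the limiting $N$-body ground state lies more than $B_3$ below its lowest breakup threshold. Then another admissible regulator gives a different limit for $B_N/B_3$.*

*(b) There is no $\gamma>2$ such that $B_4/B_3\to\gamma$ for all admissible regulators.*

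The idea is to modify the core far from the origin. A deeply bound cluster decays faster than the trimer, so it responds less.

*Proof.* Part (b) follows from (a), because the tetramer would lie $(\gamma-1)B_3$ below threshold. For (a), suppose that the limiting energies obey $B_N=\gamma B_3$ for every admissible regulator. In this proof constants may depend on $N$.

*Step 1: a family of cores.* Let $\Gamma\subset S^5$ be a small closed neighborhood of the equilateral shapes, invariant under rotations and permutations. Define
$$\mathcal C_L=\{\rho\le1\}\cup\{\rho\le L,\ \omega\in\Gamma\},\qquad1\le L\le\infty.$$
Let $B_n[L]$ be the binding energies of the form (7) with this core.

For finite $L$, $\mathcal C_L$ is the decreasing intersection of the admissible cores $\{d_j\le1\}$, where
$$d_j=\rho\min\{1,\;L^{-1}+j\,{\rm dist}(\omega,\Gamma)\}.$$
Trial functions have compact support, so the energies converge as $j\to\infty$. Therefore
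$$B_N[L]=\gamma B_3[L],\qquad L<\infty.\tag{22}$$

The equilateral shapes have codimension two in $S^5$. Logarithmic cutoffs thus provide functions $0\le Y_\delta\le1$ that vanish near them, with $Y_\delta\to1$ almost everywhere and $\int|\nabla_\omega Y_\delta|^2d\omega\to0$.

Multiply a trial function for $\mathcal C_1$ by $\prod_\tau Y_\delta(\omega_\tau)$. Where $\nabla Y_\delta(\omega_\tau)\ne0$, the particles of $\tau$ are apart, and the singular factors of $F^2$ are integrable over the other particles. The change in energy therefore tends to zero. It follows that $B_n[\infty]\to B_n[1]$ for $n\le N$ as $\Gamma$ shrinks.

Let $\Delta_L$ be the distance of the $N$-body ground state from its threshold. Since $B_n[\infty]\le B_n[L]\le B_n[1]$, the hypothesis lets us fix $\Gamma$ and $\mu>0$ with
$$\inf_L\Delta_L>\mu^2/2>B_3[\infty]>0.\tag{23}$$

*Step 2: the cluster responds weakly.* We use Agmon's method [22]. Let $q=\mathcal Q_0+B_N[L]\ge0$, and let $\psi$ run through a normalized minimizing sequence for $\mathcal C_L$. For a bounded Lipschitz function $h$,
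$$q[h\psi]=q(h^2\psi,\psi)+\frac12\int|\nabla h|^2\psi^2.\tag{24}$$
The first term on the right tends to zero by the Cauchy–Schwarz inequality for $q$.

Take $h=e^{\mu\min(\rho,L)}$, where $\rho\ge1$ is the $N$-body hyperradius. Equations (10) and (24) give
$$\int\big(\Delta_L-\mu^2/2-C_N/\rho^2\big)h^2\psi^2\le o(1).$$
The bracket exceeds a positive constant outside a fixed ball. Hence $\limsup\int h^2\psi^2\le C$, uniformly in $L$.

Now use Eq. (24) with an $h$ that falls from $1$ at $\rho=L-1$ to $0$ at $\rho=L$. No triple has a larger hyperradius than the whole system, so $h\psi$ is allowed for $\mathcal C_\infty$. For large $L$ we obtain
$$0\le B_N[L]-B_N[\infty]\le Ce^{-2\mu L}.\tag{25}$$
The same argument, with a smaller exponent, gives $B_3[L]\to B_3[\infty]$. Thus Eq. (22) also holds at $L=\infty$.

*Step 3: the trimer responds more strongly.* Let $Y\ge0$ minimize $\langle|\nabla_\omega Y|^2\rangle$ subject to $\langle Y^2\rangle=1$ and $Y=0$ on $\Gamma$, and call the minimum $\lambda$. It is attained, by the compactness argument of Sec. II C, and so $\lambda>0$. Also $\lambda<s_0^2$, by Eq. (17) and $B_3[\infty]>0$.

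Equation (18), with $\rho_0=1$ and $Z=Y$, now shows that $B_3[\infty]=\kappa^2/2$. By Eq. (23), $\kappa<\mu$.

For the core $\mathcal C_L$ we may instead take $Z=Y+t\beta(\rho-L)$, where $t>0$ and $\beta\ge0$ is a fixed smooth bump in $(0,1)$. At large $\rho$, $\rho K^2$ is comparable to $e^{-2\kappa\rho}$. The right side of Eq. (18) is then at most
$$\frac12\int_L^{L+1}\rho K^2\Big(t^2\beta'^2-\frac{2t\lambda\langle Y\rangle\beta}{\rho^2}\Big)d\rho\le e^{-2\kappa L}\Big(Ct^2-\frac{ct}{L^2}\Big).$$
Optimizing over $t$ gives
$$B_3[L]-B_3[\infty]\ge cL^{-4}e^{-2\kappa L}.$$
Since $\kappa<\mu$, this contradicts Eqs. (22) and (25) for large $L$. ∎

Part (b) needs no numerical input. It shows that the ratio 4.61, obtained for tetramers attached to highly excited trimers [23], is not the ground-state limit for all admissible regulators.

We have not proved the hypothesis of part (a). Published energies for steep hyperradial repulsions, with $4\le N\le15$, satisfy the corresponding inequality by a wide margin [16].

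## V. Conclusion

With local Gaussian regulators and a fixed branch of the three-body coupling, the LO energies converge for every number of bosons. The error per particle vanishes uniformly in $N$, and the energy per particle saturates. This extends the numerical findings of Refs. [6,8] to a proof that covers all clusters, their excited bound states, and the bulk energy.

The limit contains a three-body hard core whose size is set by the trimer energy and whose shape is set by the regulator. Convergence with the cutoff therefore does not establish regulator independence. An error estimate based on cutoff variation alone misses the dependence on this shape.

Several points remain open:

- We have not evaluated the constant in Eq. (20), and our rate is weaker than the $1/\Lambda$ assumed in numerical fits. We therefore do not bound the error of the published extrapolations.
- Theorem 3 uses strongly anisotropic regulators. It does not determine whether, or by how much, the cyclic and hyperradial limits differ.
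- Our results do not cover separable regulators, or a change of branch with $\Lambda$. Deep trimers then appear, and the clusters become resonances, which may well have a universal limit.
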